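\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\bu{\mathbf{u}}
\def\sD{\mathsf{D}}
\def\cI{\mathcal{I}}
\def\fB{\mathfrak{B}}
\def\dd{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Initial traces for time-fractional equations]{Initial traces for time-fractional evolution equations: critical exponents and the optimal Muckenhoupt class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the initial data of functions with a Caputo derivative of any non-integer order in weighted $L_q$ spaces, for an arbitrary Banach couple.
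The temporal weight need only satisfy the $A_q$ condition on the intervals $(r/2,r)$, and no relation between the order and the weight is imposed.
This covers all $A_q$ weights, all power weights, and the critical exponent, at which the trace space is logarithmic.
For $A_q$ weights we also treat every nonincreasing memory kernel.
Finally, we show that $A_q$ is the exact threshold in the Muckenhoupt scale: for a weight lying in $A_{\tilde q}$ for all $\tilde q>q$, the trace space cannot be described by the $K$-functional at all.
\end{abstract}

\maketitle

\section{Introduction}

We study the initial data of time-fractional equations such as
\begin{equation}\label{model}
\begin{cases}
\partial_t^\beta u-\Delta u=0&\text{in }(0,T)\times\Omega,\\
\partial_t^nu(0,\cdot)=u_n&\text{on }\Omega,\quad n=0,\dots,k.
\end{cases}
\end{equation}
Here $\beta=k+\alpha$, where $k\ge0$ is an integer and $\alpha\in(0,1)$, and $\partial_t^\beta$ is the Caputo derivative.
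Given a Banach couple $(X_0,X_1)$, an exponent $q\in(1,\infty)$, and a weight $w_1(t)$, we ask which $(u_0,\dots,u_k)$ are the data of a function with
\[
\partial_t^\beta u\in L_q((0,T),w_1;X_0),\qquad u\in L_q((0,T),w_1;X_1).
\]
For zero data, solvability is known with general Muckenhoupt weights in time; see \cite{DK,DL,DR}. One would like a trace theory of at least the same generality.

We recall the closest results.
Zacher \cite{Z} treated unweighted spaces with $X_1$ the domain of a sectorial operator, and Meyries and Veraar \cite{MV} allowed power weights.
Agresti, Lindemulder, and Veraar \cite{ALV} proved the trace embedding with power weights for arbitrary couples.
Our starting point is the paper of Kim and Woo \cite{KW}. For
\begin{equation}\label{KWrange}
w_1=t^\mu,\qquad -1<\mu<q-1,\qquad \alpha>(1+\mu)/q,
\end{equation}
they proved that the data lie in certain weighted Besov spaces, and that these spaces are optimal if $\Omega=\bR^d$ and $k\le1$.
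They showed that the initial value is still well defined when $\alpha=(1+\mu)/q$, but left the trace space undetermined there; see \cite[Remark 3.16]{KW}.
Choi, Lee, Seo, and Woo \cite{CLSW} then proved trace and extension theorems for arbitrary couples, $A_q$ weights, and non-local derivatives of order less than one.
They impose scaling conditions on the kernel and on the weight. For $\partial_t^\alpha$, the latter requires $\int_0^{\lambda t}w_1\le N\lambda^{q\alpha-\varepsilon}\int_0^tw_1$ for $\lambda\ge1$, which excludes the critical case.
More is known for the first derivative. Kalyabin \cite{Ka} considered general weights. Chill and Kr\'ol \cite{CK} identified the trace space with a $K$-method space whenever the Hardy operator is bounded, and asked whether it is always $K$-monotone.

We prove that the trace space is exactly the set of data for which
\begin{equation}\label{formula}
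\sum_{n=0}^k\int_0^T\big(t^{n-\beta}K(t^\beta,u_n)\big)^qw_1(t)\dd t<\infty,
\end{equation}
where $K$ is the $K$-functional of $(X_0,X_1)$ (Theorem \ref{main}).
This holds for every non-integer $\beta>0$, every couple, every $T\le\infty$, and every weight satisfying the $A_q$ condition on the intervals $(r/2,r)$.
In particular, all the restrictions in \eqref{KWrange} are removed, and optimality holds for every $k$ and every domain.
We also remove both scaling conditions of \cite{CLSW} for general kernels (Theorem \ref{kernel}).
As a special case, take $\beta=1/2$ and $\Omega=\bR^d$ in \eqref{model}. Then $u$, $D^2u$, and $\partial_t^{1/2}u$ lie in $L_2((0,1)\times\bR^d)$ if and only if
\[
\int_{\bR^d}\log(e+|\xi|)\,|\hat u_0(\xi)|^2\dd\xi<\infty .
\]

The natural next question is whether \eqref{formula}, or some other condition on the $K$-functional, describes the traces for every weight.
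For the first derivative, some such condition always does (Remark \ref{first}).
For every non-integer order the answer is negative, already for the couple $(L_p,H_p^2)$ with $p\neq2$ and a weight in $\bigcap_{\tilde q>q}A_{\tilde q}$ (Theorem \ref{sharp}).

The positive results follow from two estimates that hold pointwise in $t$.
The extension glues almost optimal decompositions of the data, as in the classical trace method of Lions; see \cite[Section 1.8]{T} and \cite[Theorem 2.3]{CK}. It does not pass through the $J$-method, so no index condition arises.
The trace estimate uses test functions that vanish to high order at $t=0$ and still detect the data. Such functions exist because $\beta$ is not an integer.
The counterexample also rests on non-locality.

Section \ref{sec2} collects facts on fractional derivatives and weights.
Section \ref{sec3} defines the spaces and states the main theorems, which are proved in Section \ref{sec4}.

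Throughout, $\beta=k+\alpha$ is as above, $q\in(1,\infty)$, $q'=q/(q-1)$, $\bR_+=(0,\infty)$, and $T\in(0,\infty]$.
We set $Z=X_0+X_1$ and
\[
K(\tau,z)=\inf\{\|a\|_{X_0}+\tau\|b\|_{X_1}:z=a+b\}.
\]
The function $K(\tau,z)$ is nondecreasing in $\tau$, and $K(\tau,z)/\tau$ is nonincreasing.
We write $L_{q,w_1}(T;X)=L_q((0,T),w_1\dd t;X)$, and omit $X$ for scalar functions.
The space $L_{1,\mathrm{loc}}(T;X)$ consists of the functions integrable on $(0,t)$ for every finite $t\le T$.
The mean of $g$ over $Q$ is $(g)_Q$.
The letter $N$ denotes positive constants, and $A\simeq B$ means $N^{-1}A\le B\le NA$.

\section{Fractional derivatives and temporal weights}\label{sec2}

\subsection{Fractional derivatives}
For $\gamma>0$, let
\[
I^\gamma f(t)=\int_0^t\frac{(t-s)^{\gamma-1}}{\Gamma(\gamma)}f(s)\dd s,\qquad
J^\gamma\varphi(s)=\int_s^\infty\frac{(t-s)^{\gamma-1}}{\Gamma(\gamma)}\varphi(t)\dd t,
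\]
where functions on $(0,T)$ are extended by zero. These operators are adjoint to each other. Set
\[
\sD\chi=I^{1-\alpha}\chi^{(k+1)},\qquad \sD^*\Phi=(-1)^{k+1}J^{1-\alpha}\Phi^{(k+1)},
\]
\[
h(t)=\frac{t^{-\beta}}{\Gamma(1-\beta)},\qquad H(t)=h'(t)=\frac{t^{-1-\beta}}{\Gamma(-\beta)}.
\]

\begin{lemma}\label{calc}
\begin{enumerate}[(i)]
\item Let $\chi\in C_0^\infty([0,\infty))$ be constant on $[0,a]$, $a>0$. Then $\sD\chi$ is bounded and vanishes on $[0,a]$, and $\chi=\chi(0)+I^\beta\sD\chi$. To the right of $\supp\chi$,
\[
\sD\chi(t)=-\chi(0)h(t)+\int H(t-s)\chi(s)\dd s .
\]
\item Let $\Phi\in C_0^\infty(\bR_+)$ and $\varphi=\sD^*\Phi$. Then $\varphi$ is smooth on $[0,\infty)$ and vanishes to the right of $\supp\Phi$, and $J^\beta\varphi=\Phi$. To the left of $\supp\Phi$ we have $\varphi(s)=\int H(t-s)\Phi(t)\dd t$. For integers $n\ge0$,
\begin{equation}\label{moment}
\int_0^\infty\frac{s^n}{n!}\varphi(s)\dd s=\int_0^\infty\frac{t^{n-\beta}}{\Gamma(n+1-\beta)}\Phi(t)\dd t .
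\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The inversion formulas follow from $I^\beta I^{1-\alpha}=I^{k+1}$ and $J^\beta J^{1-\alpha}=J^{k+1}$.
The other formulas follow by integrating by parts $k+1$ times. For \eqref{moment}, first use $I^{1-\alpha}(t^n/n!)=t^{n+1-\alpha}/\Gamma(n+2-\alpha)$.
\end{proof}

\begin{definition}
Let $\bu=(u_0,\dots,u_k)\in Z^{k+1}$, $p_\bu(t)=\sum_{n=0}^kt^nu_n/n!$, and $u\in L_{1,\mathrm{loc}}(T;Z)$.
We say that $\partial_t^\beta u=f$ with data $\bu$ in the \emph{strong sense} if $f\in L_{1,\mathrm{loc}}(T;X_0)$ and
\begin{equation}\label{strong}
u=p_\bu+I^\beta f .
\end{equation}
We say that this holds in the \emph{weak sense} if $f:(0,T)\to X_0$ is integrable on compact subsets of $(0,T)$ and
\begin{equation}\label{weak}
\int_0^T f\Phi\dd t=\int_0^T(u-p_\bu)\,\sD^*\Phi\dd t\qquad\text{for all }\Phi\in C_0^\infty(0,T).
\end{equation}
\end{definition}

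By Lemma \ref{calc}(ii), \eqref{strong} implies \eqref{weak}.
The weak sense is needed only for weights, such as $t^\mu$ with $\mu\ge q-1$, for which $f$ need not be integrable near $0$.

\subsection{Temporal weights}
A weight is a measurable function that is positive and finite almost everywhere. We write $\sigma=w_1^{1-q'}$ and $Q_r=(r/2,r)$.

\begin{definition}
A weight $w_1$ on $(0,T)$ belongs to $A_q^\circ$ if
\[
[w_1]_{A_q^\circ}:=\sup_{Q_r\subset(0,T)}(w_1)_{Q_r}\,(\sigma)_{Q_r}^{q-1}<\infty .
\]
\end{definition}

The Muckenhoupt class $A_q(\bR)$ is defined by the same supremum over all intervals.
Thus $A_q^\circ$ contains $A_q(\bR)$, and it is stable under multiplication by $t^\mu$ for every real $\mu$.
Local conditions of this type appear in \cite{NS}.
For an integer $M\ge0$, put
\[
P_Mg(t)=t^{-1-M}\int_0^ts^M|g(s)|\dd s .
\]

\begin{lemma}\label{hardy}
If $w_1\in A_q^\circ$, there are $M$ and $N$, depending only on $q$ and $[w_1]_{A_q^\circ}$, such that $\|P_Mg\|_{L_{q,w_1}(T)}\le N\|g\|_{L_{q,w_1}(T)}$.
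\end{lemma}

\begin{proof}
H\"older's inequality gives
\begin{equation}\label{avg}
(|g|)_{Q_r}^q\int_{Q_r}w_1\le[w_1]_{A_q^\circ}\int_{Q_r}|g|^qw_1 .
\end{equation}
Taking $g=1_{Q_{r/\sqrt2}}$, we get $\int_{Q_r}w_1\le N\int_{Q_{r/\sqrt2}}w_1$. Hence $\int_{Q_r}w_1\le D^q\int_{Q_{r/2}}w_1$ for a constant $D$. Choose $M$ with $2^M\ge D$.

Decompose $(0,T)$ into intervals $Q^j=Q_{r_j}$ with $r_{j+1}=r_j/2$.
On $Q^j$ we have $P_Mg\le2^M\sum_{i\ge0}2^{-i(M+1)}(|g|)_{Q^{j+i}}$. By \eqref{avg},
\[
\|P_Mg\|_{L_q(Q^j,w_1)}\le N\sum_{i\ge0}2^{-i}\|g\|_{L_q(Q^{j+i},w_1)} .
\]
It remains to take $\ell_q$ norms in $j$.
\end{proof}

\section{Main results: solution spaces and their traces}\label{sec3}

\subsection{Solution spaces}

\begin{definition}\label{defE}
The space $\bE=\bE^\beta_{q,w_1}(T;X_0,X_1)$ consists of the pairs $(u,\bu)$ such that $u\in L_{q,w_1}(T;X_1)$ and $\partial_t^\beta u=f$ with data $\bu$ for some $f\in L_{q,w_1}(T;X_0)$.
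The equation is understood in the strong sense if $\sigma\in L_{1,\mathrm{loc}}(T)$, and in the weak sense otherwise. We write
\[
\|u\|_\bE=\|u\|_{L_{q,w_1}(T;X_1)}+\|f\|_{L_{q,w_1}(T;X_0)}.
\]
The \emph{trace space} $\Tr\bE$ is the set of all $\bu$ that occur, with $\|\bu\|_{\Tr\bE}=\inf\|u\|_\bE$.
\end{definition}

\begin{remark}\label{compare}
(i) Suppose that $(u,\bu)$ and $(u,\bu')$ both lie in $\bE$. By \eqref{moment},
\[
\sum_{n=0}^k\frac{t^{n-\beta}}{\Gamma(n+1-\beta)}(u_n-u_n')\in L_{q,w_1}(T;X_0).
\]
Looking at the first nonzero term, we see that $u$ determines $u_n$ whenever $t^{(n-\beta)q}w_1$ is not integrable near $0$.

(ii) Let $T<\infty$, $w=t^\mu w_2(x)$, $-1<\mu<q-1$, and $w_2\in A_p(\bR^d)$. Let $(X_0,X_1)$ be
\[
(L_{p,w_2}(\Omega),W^2_{p,w_2}(\Omega))\quad\text{or}\quad(H^{-1}_{p,w_2}(\Omega),W^1_{p,w_2}(\Omega)).
\]
Then \eqref{strong} says that $\partial_t^nu(0)=u_n$ for $n<k$ and $\partial_t^ku-u_k=I^\alpha f$.
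By \cite[Lemmas 2.8 and 2.21]{KW}, $\bE$ is therefore the space $\mathbb H^{k+\alpha,2}_{p,q,w}(\Omega_T)$ or $\mathcal H^{k+\alpha,1}_{p,q,w}(\Omega_T)$ of \cite{KW}, except that \cite{KW} normalizes $u_k=0$ when $\alpha<(1+\mu)/q$.
The lower order terms in the norms of \cite{KW} are controlled by $f$ and the $\|u_n\|_{X_0}$, and hence by $\|u\|_\bE$ in view of Theorem \ref{main}.
\end{remark}

\subsection{Spaces for initial values}
For $0\le n\le k$, let $Y_n$ be the set of $z\in Z$ with
\[
\|z\|_{Y_n}:=\|t^{n-\beta}K(t^\beta,z)\|_{L_{q,w_1}(T)}<\infty .
\]
If $w_1=t^\mu$, the substitution $\tau=t^\beta$ gives
\begin{equation}\label{power}
\|z\|_{Y_n}^q=\frac1\beta\int_0^{T^\beta}\big(\tau^{-\theta_n}K(\tau,z)\big)^q\frac{\mathrm d\tau}\tau,\qquad
\theta_n=1-\frac1\beta\Big(n+\frac{1+\mu}q\Big).
\end{equation}

We make this explicit for the weighted Bessel potential spaces
\begin{equation}\label{bessel}
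X_0=H^s_{p,w_2}(\bR^d),\quad X_1=H^{s+2}_{p,w_2}(\bR^d),\qquad s\in\bR,\ 1<p<\infty,\ w_2\in A_p(\bR^d).
\end{equation}
The values $s=0$ and $s=-1$ correspond to equations in non-divergence and divergence form.
Let $g=\sum_{j\ge0}g_j$ be the usual inhomogeneous Littlewood--Paley decomposition.
The Besov space $B^s_{p,q,w_2}$ is normed by $\|(2^{js}\|g_j\|_{L_{p,w_2}})_j\|_{\ell_q}$. Define $\fB^s_{p,q,w_2}$ by the norm
\[
\|g\|_{\fB^s_{p,q,w_2}}=\bigg(\sum_{i\ge0}\Big\|\Big(\sum_{j\ge i}4^{js}|g_j|^2\Big)^{1/2}\Big\|_{L_{p,w_2}}^q\bigg)^{1/q}.
\]
For $s=0$ and $w_2=1$, this is the Besov space of smoothness zero defined by differences. This description and its link with limiting interpolation are known; see \cite{CD,CDT,DT}.

\begin{proposition}\label{concrete}
Assume \eqref{bessel}, $T<\infty$, and $w_1=t^\mu$ with $\mu\in\bR$. Then
\[
Y_n=\begin{cases}
H^s_{p,w_2}&\text{if }\theta_n<0,\\
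\fB^s_{p,q,w_2}&\text{if }\theta_n=0,\\
B^{s+2\theta_n}_{p,q,w_2}&\text{if }0<\theta_n<1,\\
\{0\}&\text{if }\theta_n\ge1.
\end{cases}
\]
\end{proposition}

\begin{proof}
We have $N^{-1}\min(1,\tau)\|g\|_{X_0}\le K(\tau,g)\le\|g\|_{X_0}$. With \eqref{power}, this gives the first and last cases.
It also shows that $Y_n=(X_0,X_1)_{\theta_n,q}$ in the third case, and this is the stated Besov space by \cite{B}.

By the weighted Littlewood--Paley theorem \cite{Ku,B}, the map $g\mapsto(g_j)$ makes $(X_0,X_1)$ a retract of the corresponding couple of spaces $L_{p,w_2}(\ell_2)$ with weights $2^{js}$ and $2^{j(s+2)}$. Hence
\[
K(4^{-i},g)\simeq\Big\|\Big(\sum_{j\ge0}\min(1,4^{j-i})^2\,4^{js}|g_j|^2\Big)^{1/2}\Big\|_{L_{p,w_2}}.
\]
If $\theta_n=0$, then $\|g\|_{Y_n}$ is equivalent to the $\ell_q$ norm of this sequence over $i\ge0$.
The terms with $j\ge i$ give $\|g\|_{\fB^s_{p,q,w_2}}$.
The others contribute at most $\sum_{j<i}4^{j-i}2^{js}\|g_j\|_{L_{p,w_2}}$, whose $\ell_q$ norm is at most $N\|g\|_{B^s_{p,q,w_2}}\le N\|g\|_{\fB^s_{p,q,w_2}}$.
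\end{proof}

\subsection{Main results}
For $\bu\in Z^{k+1}$, set
\[
G_\bu(t)=\sum_{n=0}^kt^{n-\beta}K(t^\beta,u_n).
\]
The first two theorems involve neither $q$ nor a weight.

\begin{theorem}[Trace theorem]\label{trace}
Let $u$ be strongly measurable with values in $X_1$, and let $\partial_t^\beta u=f$ with data $\bu$ in the weak sense. Then for every integer $M\ge0$ and every $t\in(0,T)$,
\[
G_\bu(t)\le N(\beta,M)\,P_M\big(\|u\|_{X_1}+\|f\|_{X_0}\big)(t).
\]
\end{theorem}

\begin{theorem}[Extension theorem]\label{ext}
For every $\bu\in Z^{k+1}$, there are $u\in C^\infty(\bR_+;X_1)$ and $f\in C(\bR_+;X_0)$ such that $\partial_t^\beta u=f$ on $\bR_+$ with data $\bu$ in the weak sense, and
\[
\|u(t)\|_{X_1}+\|f(t)\|_{X_0}\le N(\beta)\,G_\bu(t),\qquad t>0 .
\]
If $G_\bu$ is integrable near $0$, the equation holds in the strong sense.
\end{theorem}

\begin{theorem}[The trace space]\label{main}
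For every Banach couple, every $T\in(0,\infty]$, and every $w_1\in A_q^\circ$,
\[
\Tr\bE^\beta_{q,w_1}(T;X_0,X_1)=Y_0\times\dots\times Y_k .
\]
The norms are equivalent, with constants depending only on $\beta$, $q$, and $[w_1]_{A_q^\circ}$.
\end{theorem}

The extension in Theorem \ref{ext} need not be linear in $\bu$. For the couple \eqref{bessel} and $\beta<2$, the equation \eqref{model} supplies a linear one.

\begin{theorem}[Extension theorem: sub- and super-diffusion]\label{heat}
Assume \eqref{bessel}, $k\in\{0,1\}$, $T<\infty$, and $w_1\in A_q(\bR)$.
The equation $\partial_t^\beta U=\Delta U$ with data $\bu$ has a solution in $\bE$ if and only if $u_n\in Y_n$ for $0\le n\le k$.
The solution is unique, and $\|U\|_\bE\simeq\sum_n\|u_n\|_{Y_n}$.
\end{theorem}

\begin{theorem}[General kernels]\label{kernel}
Let $\kappa:\bR_+\to[0,\infty)$ be nonincreasing, integrable near $0$, and not identically zero. Put $\bar\kappa(t)=t^{-1}\int_0^t\kappa$.
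Let $w_1\in A_q(\bR)$ and $u_0\in Z$.
There exist $u\in L_{q,w_1}(T;X_1)$ and $f\in L_{q,w_1}(T;X_0)$ with
\begin{equation}\label{volterra}
\int_0^t\kappa(t-s)(u(s)-u_0)\dd s=\int_0^tf(s)\dd s\qquad\text{for a.e. }t\in(0,T)
\end{equation}
if and only if $G:=\bar\kappa\,K(1/\bar\kappa,u_0)\in L_{q,w_1}(T)$.
The infimum of the sum of the norms of $u$ and $f$ is equivalent to $\|G\|_{L_{q,w_1}(T)}$, with constants depending only on $q$ and $[w_1]_{A_q}$.
\end{theorem}

\begin{theorem}[Optimality of the class $A_q$]\label{sharp}
Let $\beta>0$ be a non-integer, $1<q<\infty$, and $T<\infty$.
There is a weight $w_1\in\bigcap_{\tilde q>q}A_{\tilde q}(\bR)$, with $\sigma$ locally integrable on $\bR$, that has the following property.
For every $d\ge1$ and $p\in(1,\infty)\setminus\{2\}$, the couple $(X_0,X_1)=(L_p(\bR^d),H^2_p(\bR^d))$ has elements $g_+,g_-\in X_0$ such that
\[
K(\tau,g_+)\simeq K(\tau,g_-)\quad\text{uniformly in }\tau>0,
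\]
\[
(g_+,0,\dots,0)\in\Tr\bE,\qquad(g_-,0,\dots,0)\notin\Tr\bE .
\]
\end{theorem}

Thus no $K$-method space, with any parameter, describes these traces.
Theorem \ref{sharp} concerns classes of weights; we do not claim that $A_q^\circ$ is necessary for each individual weight.

\begin{remark}
(i) Let $k=0$, $s=0$, and $w_1=t^\mu$ with $\alpha=(1+\mu)/q$. By Theorem \ref{heat} and Proposition \ref{concrete}, the exact space of data for \eqref{model} on $\bR^d$ is $\fB^0_{p,q,w_2}$.
For $p=q=2$ and $w_2=1$, its squared norm is $\sum_j(j+1)\|g_j\|_{L_2}^2$. This gives the example in the introduction.
If $\hat g$ is supported in $\{2^j\le|\xi|\le2^{j+1}\}$, $j\ge1$, then $\|g\|_{\fB^0_{p,q,w_2}}\simeq j^{1/q}\|g\|_{B^0_{p,q,w_2}}$.
Hence the endpoint extension estimate with data in $B^0_{p,q,w_2}$, discussed in \cite[Remark 3.16(ii)]{KW}, fails for all $p$ and $q$.

(ii) Let $L$ be a bounded linear map from $L_{q,w_1}(T;X_1)$ to $L_{q,w_1}(T;X_0)$, where $w_1\in A_q^\circ$. Suppose that $\partial_t^\beta u-Lu=f$ with zero data is uniquely solvable in $\bE$ for every $f\in L_{q,w_1}(T;X_0)$; see \cite{DK,DL,DR} for results of this kind.
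Subtracting the extension shows that the problem with data $\bu$ is uniquely solvable in $\bE$ exactly when $\bu\in\prod_nY_n$.
\end{remark}

\section{Proofs of the main theorems}\label{sec4}

Fix $0\le\eta\in C_0^\infty(1/2,2)$ with $\sum_{j\in\bZ}\eta(2^{-j}t)=1$ on $\bR_+$.

\subsection{Proof of Theorems \ref{trace}, \ref{ext}, and \ref{main}}

\begin{proof}[\textbf{Proof of Theorem \ref{trace}}]
Fix $n\le k$. Distinct powers are linearly independent, so there is $\Phi\in C_0^\infty(1/2,1)$ with
\[
\int t^{l-\beta}\Phi(t)\dd t=\Gamma(n+1-\beta)\,\delta_{ln},\qquad l=-M,\dots,k .
\]
Let $\varphi=\sD^*\Phi$.
By Lemma \ref{calc}(ii), $\varphi^{(i)}(0)$ is a multiple of $\int t^{-1-i-\beta}\Phi\dd t$, which vanishes for $0\le i<M$. Thus $|\varphi(s)|+|\Phi(s)|\le Ns^M1_{s<1}$.
By \eqref{moment}, $\int s^l\varphi(s)\dd s=l!\,\delta_{ln}$ for $0\le l\le k$.
Testing \eqref{weak} with $\Phi(\cdot/t)$ therefore gives
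\[
t^nu_n=\frac1t\int_0^tu(s)\varphi(s/t)\dd s-\frac{t^\beta}t\int_0^tf(s)\Phi(s/t)\dd s .
\]
The first term has $X_1$ norm at most $NP_M(\|u\|_{X_1})(t)$, and the second has $X_0$ norm at most $Nt^\beta P_M(\|f\|_{X_0})(t)$.
Using this decomposition in $K(t^\beta,\cdot)$ proves the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ext}}]
By addition, we may assume that only one entry $u_n$ is nonzero.
For $j\in\bZ$, write $u_n=a_j+b_j$ with
\[
\|a_j\|_{X_0}+2^{j\beta}\|b_j\|_{X_1}\le2K(2^{j\beta},u_n).
\]
With $\psi(t)=t^n\eta(t)/n!$, set
\[
u(t)=\sum_j2^{jn}\psi(2^{-j}t)b_j,\qquad
f(t)=-\sum_j2^{j(n-\beta)}(\sD\psi)(2^{-j}t)a_j .
\]
Only the indices with $t/2<2^j<2t$ contribute to $u(t)$. Hence $\|u(t)\|_{X_1}\le NG_\bu(t)$.
By Lemma \ref{calc}(i), $|\sD\psi(s)|\le Ns^{-1-\beta}1_{s>1/2}$.
Also $K(2^{j\beta},u_n)\le2^\beta K(t^\beta,u_n)$ for $2^j<2t$. So the sum of the $X_0$ norms of the terms of $f(t)$ is at most
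\[
Nt^{-1-\beta}K(t^\beta,u_n)\sum_{2^j<2t}2^{j(n+1)}\le NG_\bu(t),
\]
and the series converges locally uniformly on $\bR_+$.

Now $u-p_\bu=-\sum_j2^{jn}\psi(2^{-j}t)a_j$, and this series converges boundedly in $X_0$ on bounded intervals.
By Lemma \ref{calc}(i), each of its terms is $I^\beta$ of the corresponding term of $f$.
Dominated convergence gives \eqref{weak}. It also gives \eqref{strong} if $G_\bu$ is integrable near $0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Theorem \ref{trace} and Lemma \ref{hardy} give $\|G_\bu\|_{L_{q,w_1}(T)}\le N\|u\|_\bE$.
Theorem \ref{ext} gives the converse. If $\sigma\in L_{1,\mathrm{loc}}(T)$, then $G_\bu\in L_{q,w_1}(T)$ is integrable near $0$, so the extension satisfies the equation in the strong sense, as required.
\end{proof}

\subsection{Proof of Theorems \ref{heat} and \ref{kernel}}

\begin{proof}[\textbf{Proof of Theorem \ref{heat}}]
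Necessity and the lower bound follow from Theorem \ref{main}.
For existence, consider the Mittag-Leffler functions
\[
e_n(z)=E_{\beta,n+1}(-z)=\sum_{i\ge0}\frac{(-z)^i}{\Gamma(\beta i+n+1)} .
\]
Since $\beta<2$, we have $|e_n(z)|\le N/(1+|z|)$ on a sector around $\bR_+$ \cite[Theorem 1.6]{P}.
By Cauchy's estimates, $e_n(t^\beta|\xi|^2)$ and $t^\beta|\xi|^2e_n(t^\beta|\xi|^2)$ satisfy Mikhlin's conditions of every order, uniformly in $t$.
They are therefore uniformly bounded multipliers on $L_{p,w_2}$ \cite[Theorem 1]{KuW}. For $u_n=a+b$, this gives
\[
\|e_n(-t^\beta\Delta)u_n\|_{X_1}\le N(1+t^{-\beta})\|a\|_{X_0}+N\|b\|_{X_1}.
\]
Thus $U(t)=\sum_nt^ne_n(-t^\beta\Delta)u_n$ satisfies $\|U(t)\|_{X_1}\le N(1+T^\beta)G_\bu(t)$ on $(0,T)$.

On each Littlewood--Paley piece, $\Delta$ acts as a bounded operator. The power series then shows that $U_j$ is continuous in $t$ and that $U_j=(p_\bu)_j+I^\beta\Delta U_j$.
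Hence $U$ is measurable, $\Delta U\in L_{q,w_1}(T;X_0)\subset L_1((0,T);X_0)$, and $U=p_\bu+I^\beta\Delta U$.

If $V$ is a solution with zero data, then $\|V_j\|_{X_0}\le N4^jI^\beta\|V_j\|_{X_0}$. Iterating this inequality gives $V_j=0$ for every $j$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{kernel}}]
Note that $\bar\kappa$ is positive and nonincreasing, and that $t\bar\kappa(t)$ is nondecreasing. Integrating \eqref{volterra}, we obtain
\[
u_0\int_0^ts\bar\kappa(s)\dd s=\int_0^t(t-s)\bar\kappa(t-s)u(s)\dd s-\int_0^t(t-s)f(s)\dd s .
\]
The integral on the left is at least $t^2\bar\kappa(t)/2$. Hence $G\le2P_0(\|u\|_{X_1}+\|f\|_{X_0})$.
The operator $P_0$ is dominated by the Hardy--Littlewood maximal operator, so it is bounded on $L_{q,w_1}(T)$. This proves necessity.

Conversely, let $R(t)=K(1/\bar\kappa(t),u_0)$. Then $R$ is nondecreasing and $R(2t)\le2R(t)$.
Write $u_0=a_j+b_j$ with $\|a_j\|_{X_0}+\|b_j\|_{X_1}/\bar\kappa(2^j)\le2R(2^j)$, and set
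\[
u(t)=\sum_j\eta(2^{-j}t)b_j,\qquad v(t)=u(t)-u_0=-\sum_j\eta(2^{-j}t)a_j .
\]
Then $\|u\|_{X_1}\le NG$ and $\|v\|_{X_0}+t\|v'\|_{X_0}\le NR$.
Putting $v=0$ on $(-\infty,0]$, we get $\|v(t)-v(t-s)\|_{X_0}\le N\min(1,s/t)R(t)$ for $s,t>0$.

Let $\nu$ be the measure on $\bR_+$ with $\kappa(t)=\kappa(\infty)+\nu((t,\infty))$ a.e., and define
\[
f(t)=\kappa(\infty)v(t)+\int_{\bR_+}\big(v(t)-v(t-s)\big)\,\nu(\mathrm ds).
\]
Since $\kappa(\infty)+\int\min(1,s/t)\,\nu(\mathrm ds)=\bar\kappa(t)$, the integral converges absolutely, and $\|f\|_{X_0}\le NG$.
As $G$ is integrable near $0$, Fubini's theorem gives $\int_0^tf=\int_0^t\kappa(t-s)v(s)\dd s$. This is \eqref{volterra}.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

We construct a weight for which the nearly optimal extensions at many different frequencies all concentrate on the same time interval. The trace norm then detects how these frequencies are arranged in space, which the $K$-functional does not.

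Fix $0<\gamma<\min(\beta,1/q)$, and put $\mu=\gamma q-1\in(-1,0)$.
The \emph{spike} of height $B>1$ on an interval $(c-l,c+l)$ is the function $\min(B,l/|t-c|)$. Its mean is $1+\log B$.
A \emph{train} is a function on $\bR$ that equals a spike on each of at most countably many disjoint open intervals, called its \emph{cells}, and equals $1$ elsewhere.
A pair of trains $(S_1,S_2)$ is \emph{compatible} if $\sup_CS_1\le2\inf_CS_1$ for every cell $C$ of $S_2$.

\begin{lemma}\label{train}
If $(S_1,S_2)$ is compatible, then $|t|^\mu(S_1S_2)^{1-q}\in A_{\tilde q}(\bR)$ for all $\tilde q>q$.
\end{lemma}

\begin{proof}
Recall that $v\in A_1$ means $(v)_Q\le N\operatorname{ess\,inf}_Qv$ for all intervals $Q$.
Let $\vartheta=(q-1)/(\tilde q-1)<1$, and let $S$ be a train.
The functions $\min(c,|t|^{-\vartheta})$, $c>0$, lie in $A_1$ uniformly. Hence $(S^\vartheta)_Q\le N\inf_QS^\vartheta$ for all subintervals $Q$ of cells.

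We claim that $vS^\vartheta\in A_1$ if $v\in A_1$ and $\sup_Cv\le2\inf_Cv$ for each cell $C$ of $S$.
The condition is clear for $Q$ inside a cell.
Otherwise, $\inf_{Q\cap C}S=1$ for each cell $C$ meeting $Q$, and so $\int_{Q\cap C}vS^\vartheta\le N\int_{Q\cap C}v$.
Thus $(vS^\vartheta)_Q\le N(v)_Q$, which proves the claim because $S\ge1$.

Applying the claim twice gives $v:=(S_1S_2)^\vartheta\in A_1$. Since $|t|^\mu\in A_1$, the weight $|t|^\mu v^{1-\tilde q}$ lies in $A_{\tilde q}$, directly from the definitions.
\end{proof}

The next lemma is the main step. The point is that $N_0$ does not depend on $m$.

\begin{lemma}\label{block}
There is $N_0=N_0(q)$ such that for all integers $m\ge1$, all $b\in(0,T)$, and all $\varepsilon\in(0,1)$, the following objects exist.
\begin{enumerate}[(a)]
\item A compatible pair $(S_1,S_2)$, with all cells in a compact subset of $(0,b)$, such that $S=S_1S_2$ satisfies $\int(S-1)\dd t\le\varepsilon$.
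\item Numbers $\rho_j,\lambda_j$, $1\le j\le m$, such that in each of the sequences $(\rho_j)$ and $(\lambda_j/\rho_j)$, every term is at least $1/\varepsilon$ and at least four times the next.
\item Bounded functions $f_j,\varphi_j$ on $(0,T)$, with $\varphi_j=0$ on $(b,T)$ and $\int\varphi_j=1$.
\end{enumerate}
Moreover, with $\chi_j=1+I^\beta f_j$ and $\Phi_j=J^\beta\varphi_j$, the functions
\[
F=\max_j\rho_j^{-1}(|f_j|+\lambda_j|\chi_j|),\qquad F^*=\max_j\rho_j(|\Phi_j|+\lambda_j^{-1}|\varphi_j|)
\]
and the weight $v=t^\mu S^{1-q}$ satisfy
\begin{equation}\label{blockest}
\int_0^TF^qv\dd t\le N_0,\qquad\int_0^T(F^*)^{q'}v^{1-q'}\dd t\le N_0 .
\end{equation}
\end{lemma}

\begin{proof}
In Steps 1 to 3 we work on $\bR_+$.

\textit{$\bullet$ Step 1 -- Approximation on a short interval}:
Fix disjoint open intervals $C_1,\dots,C_m\subset(1/4,1/2)$ with centers $s_i$, and let $H_i(t)=H(t-s_i)$.
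We find an interval $\cI=(t_0-\delta,t_0+\delta)\subset(1/2,1)$, numbers $\varrho_j>0$ with $\varrho_j\ge4\varrho_{j+1}$, functions $e_j=-h+\sum_{i\le j}c_{ji}H_i$, and $\Phi_j\in C_0^\infty(\cI)$, such that
\begin{equation}\label{step1}
\sup_\cI|e_j|\le2\varrho_j,\quad|\Phi_j|\le\frac2{\delta\varrho_j},\quad\int\Phi_jh=1,\quad\int\Phi_jH_i=0\ \ (i\le j).
\end{equation}

The functions $h,H_1,\dots,H_m$ are analytic on $(1/2,1)$. They are linearly independent, since their continuations blow up at different points. Here we use that $\beta$ is not an integer.
Hence there is $t_0\in(1/2,1)$ at which the Wronskians of $(H_1,\dots,H_j)$ and of $(H_1,\dots,H_j,h)$ are nonzero for all $j\le m$.

Fix $j$, and let $V=\operatorname{span}(H_1,\dots,H_j)$.
By the first Wronskian, $V$ has a basis $y_l=(t-t_0)^l+O(|t-t_0|^j)$, $0\le l<j$, and $-h+V$ contains a function $y=a_j(t-t_0)^j+O(|t-t_0|^{j+1})$.
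By the second Wronskian, $a_j\ne0$.
Put $z=(t-t_0)/\delta$. As $\delta\to0$, we have $\delta^{-l}y_l\to z^l$ and $\delta^{-j}y\to a_jz^j$ uniformly for $|z|\le1$.

The Chebyshev polynomial $\mathsf T_j(z)=\cos(j\arccos z)$ has leading coefficient $2^{j-1}$. Set $\varrho_j=2^{1-j}|a_j|\delta^j$.
Adding to $y$ a fixed linear combination of the $\delta^{j-l}y_l$, we obtain $e_j\in-h+V$ with $e_j/\varrho_j\to(\operatorname{sgn}a_j)\mathsf T_j$ uniformly.

The function $\omega(z)=\frac4\pi\sin((j+1)\arccos z)$ is continuous on $[-1,1]$, vanishes at $\pm1$, and satisfies
\[
\sup|\omega|<2,\qquad\int_{-1}^1\omega z^l\dd z=0\ \ (l<j),\qquad\int_{-1}^1\omega\,\mathsf T_j\dd z=1 .
\]
Approximate $-(\operatorname{sgn}a_j)\omega$ uniformly by a function in $C_0^\infty(-1,1)$. Then correct it by a small combination of $j+1$ fixed functions in $C_0^\infty(-1,1)$ that are biorthogonal to $1,\dots,z^{j-1},\mathsf T_j$.
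For all small $\delta$, this yields $\tilde\omega\in C_0^\infty(-1,1)$ with $|\tilde\omega|\le2$, $\int\tilde\omega y_l\dd z=0$ for $l<j$, and $\int\tilde\omega e_j\dd z=-\varrho_j$.
Thus $\Phi_j(t)=\tilde\omega(z)/(\delta\varrho_j)$ satisfies \eqref{step1}.

Fix $\delta$ so small that all this holds for every $j$ and that $\varrho_j\ge4\varrho_{j+1}$.
Put $\rho_j=\delta^{1/q}\varrho_j$ and $\varphi_j=\sD^*\Phi_j$.
By Lemma \ref{calc}(ii), $\varphi_j$ is smooth and supported in $[0,1]$, and
\begin{equation}\label{zeros}
J^\beta\varphi_j=\Phi_j,\qquad\int\varphi_j=1,\qquad\varphi_j(s_i)=0\ \ (i\le j).
\end{equation}

\textit{$\bullet$ Step 2 -- The first train}:
Let $L$ be large. In this step, the constants in $O(\cdot)$ may depend on the objects of Step 1, but not on $L$.
Set $\lambda_j=L^{2(m-j)+1}$. Let $S_1$ be the train with cells $C_i$ whose heights are determined by
\[
\Sigma_i:=\int_{C_i}(S_1-1)\dd t=L^{(2(m-i)+2)q'}.
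\]
Then
\begin{equation}\label{prices}
\lambda_j\Sigma_i^{-1/q'}\le L^{-1}\ \ (i\le j),\qquad\lambda_j^{-1}\Sigma_i^{1/q'}\le L^{-1}\ \ (i>j).
\end{equation}
Put $W=t^\mu S_1^{1-q}$.

Choose $\zeta_i\in C_0^\infty(C_i)$ with $0\le\zeta_i\le S_1/\Sigma_i$ and $\int\zeta_i=1$.
Since $\zeta_i^qS_1^{1-q}\le\Sigma_i^{1-q}\zeta_i$, we have $\|\zeta_i\|_{L_q(W)}=O(\Sigma_i^{-1/q'})$.
Since $S_1\le|t-s_i|^{-1}$ on $C_i$, the densities $\zeta_i$ tend to the Dirac mass at $s_i$ as $L\to\infty$.
Let $\zeta_0(t)=\zeta(L^{2m/\gamma}t)$, where $\zeta\in C_0^\infty([0,1))$ is fixed and equals $1$ near $0$. Then $\|\zeta_0\|_{L_q(W)}=O(L^{-2m})$. Define
\[
\chi_j=\zeta_0+\sum_{1\le i\le j}c_{ji}\zeta_i,\qquad f_j=\sD\chi_j .
\]
By Lemma \ref{calc}(i), $\chi_j=1+I^\beta f_j$, and $f_j\to e_j$ uniformly on $\cI$ as $L\to\infty$. By \eqref{prices},
\[
\lambda_j\|\chi_j\|_{L_q(W)}=O(L^{-1}).
\]
For $i\le j$, \eqref{zeros} shows that $|\varphi_j|^{q'}S_1=O(1)$ on $C_i$. Hence, again by \eqref{prices},
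\[
\lambda_j^{-1}\|\varphi_j\|_{L_{q'}(W^{1-q'})}=\lambda_j^{-1}\,O\Big(1+\sum_{i>j}\Sigma_i^{1/q'}\Big)=O(L^{-1}).
\]

Write
\[
\bar f=\max_j\frac{|f_j|}{\rho_j},\quad\bar\chi=\max_j\frac{\lambda_j|\chi_j|}{\rho_j},\quad\bar\Phi=\max_j\rho_j|\Phi_j|,\quad\bar\varphi=\max_j\frac{\rho_j|\varphi_j|}{\lambda_j}.
\]
Fix $L$ so large that $\lambda_j/\rho_j\ge4\lambda_{j+1}/\rho_{j+1}$, that $\bar f\le3\delta^{-1/q}$ on $\cI$, and that $\int\bar\chi^qW$ and $\int\bar\varphi^{q'}W^{1-q'}$ are at most $1$.

The function $\bar f$ is bounded, vanishes on some $(0,a)$ with $a<1/4$, and decays like $t^{-\beta}$. Since $\gamma<\beta$, it lies in $L_q(\bR_+,W)$.
Choose $R>1$ with $\int_R^\infty\bar f^qW\le1$, and put $\mathcal O=(a,R)\setminus\overline\cI$.
Choose $B>1$ so that $\Lambda=1+\log B$ satisfies $\Lambda^{1-q}\int_{\mathcal O}\bar f^qW\le1$.
We have $\bar\Phi\le2\delta^{-1/q'}1_\cI$, and $1\le W\le2$ on $\cI$. Therefore
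\begin{equation}\label{two}
\begin{gathered}
\int_{\bR_+\setminus\mathcal O}\bar f^qW+\Lambda^{1-q}\int_{\mathcal O}\bar f^qW+\int_{\bR_+}\bar\chi^qW\le N(q),\\
\int_{\bR_+}(\bar\Phi^{q'}+\bar\varphi^{q'})W^{1-q'}\le N(q).
\end{gathered}
\end{equation}

\textit{$\bullet$ Step 3 -- Scaling}:
Replace $S_1,\chi_j,f_j,\varphi_j,\Phi_j$ by
\[
S_1(t/r),\quad\chi_j(t/r),\quad r^{-\beta}f_j(t/r),\quad r^{-1}\varphi_j(t/r),\quad r^{\beta-1}\Phi_j(t/r),
\]
and replace $\mathcal O,\lambda_j,\rho_j$ by $r\mathcal O$, $r^{-\beta}\lambda_j$, $r^{\gamma-\beta}\rho_j$. We keep the notation $W=t^\mu S_1^{1-q}$.
The relations $\chi_j=1+I^\beta f_j$, $\Phi_j=J^\beta\varphi_j$, and $\int\varphi_j=1$ are preserved. Since $\mu+1=\gamma q$, so are all the integrals in \eqref{two}.
As $0<\gamma<\beta$, we can fix $r$ so small that (b) holds, $rR<b$, and $rRB\sup S_1\le\varepsilon$.

\textit{$\bullet$ Step 4 -- The second train}:
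We produce the factor $\Lambda^{1-q}$ in \eqref{two} by rapid oscillation of the weight. This uses the gap between harmonic and arithmetic means familiar from homogenization.

Divide each of the two components of $\mathcal O$ into $n$ equal cells, and let $S_2$ be the train with spikes of height $B$ on them.
Since $S_1\ge1$ is uniformly continuous, (a) holds for large $n$.
On each cell, $S_2$ has mean $\Lambda$, and $S_2^{1-q}$ has mean $\Lambda'\ge1/q$, independent of $n$. Define
\[
\tilde f_j=f_jS_2/\Lambda,\qquad\tilde\varphi_j=\varphi_jS_2^{1-q}/\Lambda'\qquad\text{on }\mathcal O,
\]
and $\tilde f_j=f_j$, $\tilde\varphi_j=\varphi_j$ elsewhere.
As $n\to\infty$, these functions stay bounded and converge weakly$^*$ in $L_\infty$ to $f_j$ and $\varphi_j$.
Hence $\int\tilde\varphi_j\to1$, and
\[
\tilde\chi_j:=1+I^\beta\tilde f_j\to\chi_j,\qquad\tilde\Phi_j:=J^\beta\tilde\varphi_j\to\Phi_j
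\]
pointwise and boundedly on $(0,T)$.

We check the four terms of \eqref{blockest} with $v=WS_2^{1-q}$. First,
\[
\int_{\mathcal O}\max_j|\tilde f_j/\rho_j|^q\,v=\Lambda^{-q}\int_{\mathcal O}\bar f^qWS_2\to\Lambda^{1-q}\int_{\mathcal O}\bar f^qW,
\]
and the integrand is unchanged off $\mathcal O$.
Second, $|\tilde\varphi_j|^{q'}v^{1-q'}\le q^{q'}|\varphi_j|^{q'}W^{1-q'}$ pointwise.
Third, $v\le W$, so dominated convergence handles the terms with $\tilde\chi_j$.
Fourth, $v=W$ off $\mathcal O$, while on $\mathcal O$ we have $\Phi_j=0$ and $v^{1-q'}\le BW^{1-q'}$. So dominated convergence also handles the terms with $\tilde\Phi_j$.

By \eqref{two}, for large $n$ the functions $\tilde f_j$ and $\tilde\varphi_j/\int\tilde\varphi_j$ satisfy (c) and \eqref{blockest}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
\textit{$\bullet$ Step 1 -- The weight}:
For $i=1,2,\dots$, apply Lemma \ref{block} with $m=2^i$ and parameters $b_i,\varepsilon_i$. Denote the resulting functions by $S^{(i)},F_i,F_i^*$.
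We choose $b_i$ to the left of all earlier cells.
We choose $\varepsilon_i\le2^{-i}$ so small that $\varepsilon_i\sup(F_l^*)^{q'}\le2^{-i}$ for $l<i$, and that $1/\varepsilon_i$ is at least four times each earlier $\rho_j$ and $\lambda_j/\rho_j$.

The trains of all the blocks combine into one compatible pair, whose product is $S=1+\sum_i(S^{(i)}-1)$. Let $w_1=|t|^\mu S^{1-q}$.
By Lemma \ref{train}, $w_1\in A_{\tilde q}$ for all $\tilde q>q$. Moreover $\sigma=|t|^{\mu(1-q')}S$ is locally integrable.

We have $S\ge S^{(i)}$ everywhere. On $(0,b_i)$, outside which $F_i^*$ vanishes a.e., we have $S=S^{(i)}+\sum_{l>i}(S^{(l)}-1)$. Thus \eqref{blockest} gives
\begin{equation}\label{uniform}
\int_0^TF_i^qw_1\le N_0,\qquad\int_0^T(F_i^*)^{q'}\sigma\le N_0+T^{\mu(1-q')}\qquad\text{for all }i .
\end{equation}
List the objects of all the blocks as $\rho_\nu,\lambda_\nu,f_\nu,\chi_\nu,\varphi_\nu,\Phi_\nu$, $\nu\ge1$, in increasing order of $\rho_\nu$. Let $\mathcal N_i$ be the set of the $2^i$ indices from block $i$.
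Both $\rho_\nu$ and $\lambda_\nu/\rho_\nu$ are at least $1$ and grow by a factor of at least $4$ at each step.

\textit{$\bullet$ Step 2 -- Sequence spaces}:
Let $p_-=\min(p,2)$ and $p_+=\max(p,2)$, and fix $1/p_+<\theta<1/p_-$.
Consider the couples $(\ell_{p_\pm},\ell_{p_\pm}(\lambda))$, where $\ell_{p_\pm}(\lambda)$ is normed by $\|(\lambda_\nu c_\nu)\|_{\ell_{p_\pm}}$. Define
\[
c_\nu=2^{-i\theta}/\rho_\nu,\qquad\nu\in\mathcal N_i .
\]
Then $c_{\nu+1}\le c_\nu/2$ and $\lambda_{\nu+1}c_{\nu+1}\ge2\lambda_\nu c_\nu$. Summing geometric series, we find for both couples that
\begin{equation}\label{sameK}
K(\tau,c)\simeq\big\|(\min(1,\tau\lambda_\nu)c_\nu)_\nu\big\|_{\ell_{p_\pm}}\simeq\sup_\nu\min(1,\tau\lambda_\nu)c_\nu .
\end{equation}

For the exponent $p_+$, take $u=(c_\nu\chi_\nu)_\nu$ and $f=(c_\nu f_\nu)_\nu$. Then
\[
\|u(t)\|_{\ell_{p_+}(\lambda)}+\|f(t)\|_{\ell_{p_+}}\le2\sum_i2^{i(1/p_+-\theta)}F_i(t).
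\]
The right side lies in $L_{q,w_1}(T)$ by \eqref{uniform}, and $u=c+I^\beta f$. So $(c,0,\dots,0)$ is a trace.

For the exponent $p_-$, suppose that $u=c+I^\beta f$ with $\|u\|_\bE<\infty$. Denote the coordinates by $u^\nu$ and $f^\nu$.
Integration against $\varphi_\nu$ gives $c_\nu=\int u^\nu\varphi_\nu-\int f^\nu\Phi_\nu$. Hence
\[
2^{-i\theta}\le\int_0^TF_i^*\,(\lambda_\nu|u^\nu|+|f^\nu|)\dd t,\qquad\nu\in\mathcal N_i .
\]
Take $\ell_{p_-}$ norms over $\mathcal N_i$. Minkowski's and H\"older's inequalities, together with \eqref{uniform}, give $2^{i(1/p_--\theta)}\le N\|u\|_\bE$ for all $i$.
This is impossible, so $(c,0,\dots,0)$ is not a trace.

\textit{$\bullet$ Step 3 -- Transfer to $(L_p,H^2_p)$}:
We recall why both sequence couples are retracts of $(L_p,H_p^2)$.
Let $\psi$ be one of Meyer's wavelets on $\bR^d$. For a dyadic cube $Q=2^{-j}(y+[0,1)^d)$, with $j\ge0$, $y\in\bZ^d$, and side $\ell(Q)$, put $\psi_Q(x)=\psi(2^jx-y)$ and $g_Q=|Q|^{-1}\int g\psi_Q$.
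By \cite[Chapter 6]{M}, for $s=0,2$,
\[
\Big\|\Big(\sum_Q\ell(Q)^{-2s}|g_Q|^21_Q\Big)^{1/2}\Big\|_{L_p}\le N\|g\|_{H^s_p},
\]
and the two sides are equivalent on the span of the $\psi_Q$.

Choose integers $j_\nu\ge0$ with $4^{j_\nu}\le\lambda_\nu<4^{j_\nu+1}$; they are distinct.
For the exponent $2$, let $U_\nu=[0,1)^d$ for all $\nu$. For the exponent $p$, let the $U_\nu$ be disjoint dyadic unit cubes.
Let $\mathcal Q_\nu$ be the set of dyadic subcubes of $U_\nu$ of side $2^{-j_\nu}$, and define
\[
\mathcal Ea=\sum_\nu a_\nu\sum_{Q\in\mathcal Q_\nu}\psi_Q,\qquad(\mathcal Rg)_\nu=\sum_{Q\in\mathcal Q_\nu}|Q|\,g_Q .
\]
Then $\mathcal{RE}$ is the identity.
The wavelet estimate shows that $\mathcal E$ is bounded from the sequence couple to $(L_p,H_p^2)$. Combined with Minkowski's and H\"older's inequalities, it shows that $\mathcal R$ is bounded in the opposite direction.

Let $\mathcal E_\pm,\mathcal R_\pm$ be these maps for the exponents $p_\pm$, and set $g_\pm=\mathcal E_\pm c$.
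By \eqref{sameK}, $K(\tau,g_+)\simeq K(\tau,g_-)$.
Bounded linear maps of couples send traces to traces. Hence $(g_+,0,\dots,0)$ is a trace. Since $\mathcal R_-g_-=c$, the tuple $(g_-,0,\dots,0)$ is not.
\end{proof}

\begin{remark}\label{first}
Theorem \ref{sharp} has no analogue for the first derivative; compare \cite{Ka}.
Let $u=u_0+\int_0^tf$, and suppose that $K(\cdot,z)\le K(\cdot,u_0)$. Put
\[
g=\|u\|_{X_1}+\|f\|_{X_0}+\varepsilon\min(1,t^{-1}),\qquad A(t)=\int_0^tg,
\]
where $\varepsilon>0$, and assume that $A$ is finite. For a.e.\ $t$, we have $K(\tau,z)\le A(t)+\tau g(t)$ for all $\tau$.
In each nonempty interval $\{2^{j-1}<A<2^{j+1}\}$, pick such a point $t_j$ at which $g$ is at most twice its essential infimum over that interval.
The choice $\tau=A(t_j)/g(t_j)$ gives $b_j$ with $\|z-b_j\|_{X_0}\le3A(t_j)$ and $\|b_j\|_{X_1}\le3g(t_j)$.
Then $v(t)=\sum_j\eta(2^{-j}A(t))b_j$ satisfies $v(0)=z$ and $\|v\|_{X_1}+\|v'\|_{X_0}\le Ng$ a.e.
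So the question of $K$-monotonicity in \cite[Remark 2.4(b)]{CK} has a positive answer for the first derivative, whereas its analogue fails for every non-integer order.
\end{remark}

\end{document}
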